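# Stability of soliton and breather interactions in the integrable discrete focusing Manakov system via Blaschke–Potapov factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the nonlinear stability in $\ell^2$ of all solutions of the focusing integrable discrete Manakov system that consist of finitely many fundamental solitons, fundamental breathers and composite breathers. A perturbation of size $\varepsilon$ stays within $O(\varepsilon)$ of a single exact solution for all time. It also stays within $O(\varepsilon)$ of the orbit of the original solution under an explicit group of modulations. Positions and phases alone suffice if and only if the solution contains no composite breather and no soliton with carrier wave number $\pm\pi/2$. The known collision laws persist, with error $O(\varepsilon)$, for any number of bodies with distinct velocities.

## 1. Introduction

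Integrable wave equations possess large families of explicit solitons and breathers. Such a solution is observable only if nearby initial data behave like it. For a multicomponent system this concerns the polarization of each wave as well as its envelope.

We study this question for the focusing integrable discrete Manakov (IDM) system [1, 17], with unit lattice spacing:

$$i\dot{\mathbf q}_n=\mathbf q_{n+1}-2\mathbf q_n+\mathbf q_{n-1}+|\mathbf q_n|^2(\mathbf q_{n+1}+\mathbf q_{n-1}),\qquad \mathbf q_n(t)\in\mathbb C^2.\tag{1}$$

The inverse scattering transform [2, 3] produces three kinds of localized waves. Norming constants of rank one give fundamental solitons (FS) and fundamental breathers (FB), and those of rank two give composite breathers (CB).

Exact solutions have been written as Pfaffians [15] and in terms of matrix triplets [7]. Caudrelier, Ossi and Prinari [5] found the breather collision laws by Manakov's method. Le, Chernyavsky and Prinari [11] confirmed them by constructing the six two-body solutions with Hirota's method and taking limits along each trajectory. These results concern exact solutions only. The stability of the breathers is posed as an open problem in [11], where the conversion of a FS into a FB in collisions is taken to suggest that the FB is the stable object.

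More is known for other models. Bäcklund transformations give stability of solitons and multisolitons for the nonlinear Schrödinger equation [14, 6, 10] and the Toda lattice [8]. Lyapunov functionals do so for the continuous Manakov system [12, 13], which has no counterpart of the FB or the CB. We take from [14, 10] the idea of removing the solitons to leave a small potential, and from [9, 10] the use of a trace formula to measure what is left. We then compare the left and right Blaschke–Potapov factors of the Jost matrix. This comparison is insensitive to multiple eigenvalues, and so covers the CB.

We solve the problem raised in [11] for any number $N$ of bodies. Let $\varepsilon$ be the $\ell^2$ size of the initial perturbation.

* The perturbed solution stays $O(\varepsilon)$-close to one exact reflectionless solution for all time (Theorems 3.1 and 3.2).
* Every $N$-body solution is orbitally stable under an explicit group $G$, with error $O(\varepsilon)$ (Theorem 3.3). Arbitrarily small perturbations realize every element of $G$ (Theorem 3.5).
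* Stability up to positions and phases holds exactly when there is no CB and no FS with carrier $(\pm i)^n$ (Corollary 3.6). Thus every FB is stable, and so is every FS except at that carrier.
* The long-time asymptotics of [11] extend to perturbed $N$-body solutions, in $\ell^2$, with error $O(\varepsilon+e^{-c|t|})$ (Theorem 3.7).

Section 2 rewrites the known solutions in a form suited to estimates. Section 3 contains the new results, and Section 4 some closing remarks. The Appendix matches our parameters with those of [11].

## 2. Explicit solutions via Blaschke–Potapov products

We write $|\cdot|$ for the operator norm of a matrix, $\|\cdot\|$ for the $\ell^2$ norm, $\dagger$ for the conjugate transpose and $\mathbb D$ for the open unit disc. Matrices with four rows are divided into blocks with two rows.

### 2.1 Quaternionic form and Jost matrix

Let $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. The matrices $u=(\mathbf w,J\bar{\mathbf w})$, $\mathbf w\in\mathbb C^2$, form the quaternions $\mathbb H$, and $u^\dagger u=|\mathbf w|^2I$. As in [17], put $\mathbf q_n=i^ne^{2it}\mathbf w_n$. The map $\mathbf q\mapsto u$ is an isometry of $\ell^2$, and (1) becomes

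$$\dot u_n=\rho_n^2\,(u_{n+1}-u_{n-1}),\qquad \rho_n=(1+|u_n|^2)^{1/2}.\tag{2}$$

With $\chi_n=\frac12\operatorname{tr}(u_n^\dagger u_{n-1})$ one has $\frac{d}{dt}\log\rho_n=\chi_{n+1}-\chi_n$. Hence the mass $\mathcal M[u]=\sum_n\log(1+|u_n|^2)$ is conserved. Since $\|u\|^2\le e^{\mathcal M[u]}-1$, equation (2) is globally well posed in $\ell^2$.

Let $\Lambda=\operatorname{diag}(\lambda I,I)$ and $V^0=\operatorname{diag}(\lambda I,\lambda^{-1}I)$, and set

$$L_n=K(u_n)\Lambda,\qquad K(u_n)=\frac1{\rho_n}\begin{pmatrix}I&u_n\\-u_n^\dagger&I\end{pmatrix},$$

$$V_n=\begin{pmatrix}\lambda+u_nu_{n-1}^\dagger&u_n+\lambda^{-1}u_{n-1}\\-u_n^\dagger-\lambda u_{n-1}^\dagger&\lambda^{-1}+u_n^\dagger u_{n-1}\end{pmatrix}-\chi_n .$$

Multiplying out shows that (2) is equivalent to $\dot L_n=V_{n+1}L_n-L_nV_n$. Since $K$ is unitary with determinant 1, both $L_n$ and $\lambda L_n^{-1}$ are contractions in $\mathbb D$.

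Put $\mathsf J=\operatorname{diag}(J,J)$. A function $F$ is *symmetric* if $F(\bar\lambda)=\mathsf J\,\overline{F(\lambda)}\,\mathsf J^{-1}$. It is *normalized* if in addition $F(0)$ lies in the group of matrices

$$\mathcal T(\alpha,\beta,u)=\begin{pmatrix}\alpha I&\beta u\\0&\beta I\end{pmatrix},\qquad \alpha,\beta>0,\quad u\in\mathbb H .$$

The *Jost matrix* of $u\in\ell^2$ is $\Psi_n=(\psi_n,\phi_n)$, where

$$\psi_n=\lim_{m\to+\infty}(\lambda L_n^{-1})\cdots(\lambda L_m^{-1})\binom I0,\qquad \phi_n=\lim_{m\to-\infty}L_{n-1}\cdots L_m\binom0I.\tag{3}$$

**Lemma 2.1.**

(a) $\Psi_n$ is holomorphic in $\mathbb D$ and normalized, and its block columns are contractions. Moreover,
$$\Psi_{n+1}\Lambda=L_n\Psi_n,\qquad \Psi_n(0)=\mathcal T\Big(\prod_{m\ge n}\rho_m^{-1},\prod_{m<n}\rho_m^{-1},u_{n-1}\Big).$$

(b) $\Psi_n$ is smooth in $u$. Its first two derivatives are bounded on bounded subsets of $\ell^2$, uniformly in $n$ and in $|\lambda|\le r<1$.

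(c) Along a solution, $\dot\Psi_n=V_n\Psi_n-\Psi_nV^0$. The function $a(\lambda)=\det\Psi_n$ is independent of $n$ and $t$, and $a(0)=e^{-\mathcal M[u]}$.

*Proof.* Remove the factors $\rho_m^{-1}$, whose product is smooth in $u$. The blocks of $\phi$ then satisfy
$$\phi_n^{\rm up}=\sum_{l<n}\lambda^{n-1-l}u_l\phi_l^{\rm dn},\qquad \phi_n^{\rm dn}=I-\sum_{l<m<n}\lambda^{m-l}u_m^\dagger u_l\,\phi_l^{\rm dn}.$$
The $k$th term of the Volterra series is at most $(\|u\|^2/(1-r))^k/k!$. The same holds when $u,u^\dagger$ are replaced by independent complex matrix sequences of no larger norm. The series for $\psi$ is similar. This gives the limits (3), and Cauchy's estimates give (b). Part (a) is read off from (3).

For (c), differentiate the finite products in (3). Then pass to the limit in the integrated identity, using that $V_m\to V^0$ boundedly as $|m|\to\infty$. Finally, $\det K=1$ and $\operatorname{tr}V_n=\operatorname{tr}V^0$. ∎

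The zeros of $a$ in $\mathbb D$ are the *eigenvalues*. We always count them with multiplicity.

Suppose that functions $F_n$ have contractive block columns and satisfy $F_{n+1}\Lambda=L_n[u]F_n$. Then

$$F^{12}_{n+1}=\rho_n^{-1}(\lambda F_n^{12}+u_nF_n^{22}),\qquad F_n^{21}=\lambda\rho_n^{-1}(u_n^\dagger F^{11}_{n+1}+F^{21}_{n+1}).\tag{4}$$

Let $\sigma=\operatorname{diag}(I,-I)$ and $\operatorname{off}(F)=\max_{|\lambda|=r}|\sigma F-F\sigma|$. Iterating (4) and using Young's inequality gives

$$\|(\operatorname{off}F_n)_n\|\le \frac{4\|u\|}{1-r}.\tag{5}$$

### 2.2 Reflectionless solutions

A *Blaschke–Potapov (BP) product* is a rational square matrix function that is holomorphic in $\overline{\mathbb D}$ and unitary on the unit circle. We call $u$ *reflectionless* if its Jost matrices are BP products. We use two standard facts [16, 4].

**(F1)** Let $\Sigma\subset\mathbb D\setminus\{0\}$ be finite. Let $F$ be holomorphic near $\Sigma$, with $\det F$ having isolated zeros. There is a BP product $B$, with $\det B\neq0$ in $\mathbb D\setminus\Sigma$, such that $FB^{-1}$ is holomorphic and invertible near $\Sigma$. This *right factor* is unique up to a constant unitary matrix on its left. *Left factors* are defined in the same way through $B^{-1}F$.

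**(F2)** Let $A$ be a square matrix with spectrum in $\mathbb D\setminus\{0\}$. A pair $(X,A)$ is *observable* if $X$ annihilates no eigenvector of $A$. Equivalently, the solution $S$ of $S-A^\dagger SA=X^\dagger X$ is positive definite. In that case
$$B_{X,A}(\lambda)=I-(1-\lambda)X(I-A)^{-1}S^{-1}(I-\lambda A^\dagger)^{-1}X^\dagger$$
is a BP product, and the zeros of its determinant are the eigenvalues of $A$. Every BP product invertible at 0 has this form, up to a unitary matrix on the left. For $F$ holomorphic near the spectrum of $A$, the function $FB_{X,A}^{-1}$ is holomorphic there if and only if
$$F\star(X,A):=\frac1{2\pi i}\oint F(\lambda)X(\lambda-A)^{-1}d\lambda=0 .$$

If $F$ is symmetric and $\Sigma=\bar\Sigma$, then by uniqueness the factor with $B(1)=I$ is symmetric. Gram–Schmidt over $\mathbb H$, applied to $B(0)$, gives a unique normalized factor on each side.

*Similar* pairs $(X,A)$ and $(XT,T^{-1}AT)$ have the same product. If $Z$ is holomorphic and invertible near the spectrum of $A$, then (F2) shows that the right factor of $B_{X,A}Z^{-1}$ belongs to the pair $(Z\star(X,A),A)$.

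The formula for $B_{X,A}$ gives $B(0)^\dagger B(0)=I-XS^{-1}X^\dagger$. So if $B_{X,A}$ is symmetric, its normalized version has $B(0)=\mathcal T(\alpha,\beta,\Phi)$, where $\alpha\beta=|\det A|^{1/2}$ and

$$\Phi(X,A)=-|\det A|^{-1/2}\,X^{\rm up}S^{-1}(X^{\rm dn})^\dagger .\tag{6}$$

The function $\Phi$ is smooth on the open set of all observable pairs, and is invariant under similarity.

**Lemma 2.2.** Let $F_0,F_1$ be holomorphic in $\mathbb D$ and normalized, with equal determinants and $F_k(0)=\mathcal T(\alpha_k,\beta_k,u_k)$. If $F_1\Lambda F_0^{-1}$ is a BP product, then it equals $K(u_1)\Lambda$, and $\beta_0/\beta_1=(1+|u_1|^2)^{1/2}$.

*Proof.* The function $\Lambda F_0\Lambda^{-1}$ is holomorphic at 0. Its value there is lower triangular, with diagonal blocks $\alpha_0,\beta_0$. Thus $K=F_1\Lambda F_0^{-1}\Lambda^{-1}$ is a BP product with determinant 1, hence a unitary constant. Evaluating $K$ and $K^{-1}=K^\dagger$ at 0 shows that its block columns are $\frac{\alpha_0}{\alpha_1}\binom{I}{-u_1^\dagger}$ and $\frac{\beta_1}{\beta_0}\binom{u_1}{I}$. Unitarity fixes the two scalars. ∎

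Put $\Omega(\lambda)=\lambda-\lambda^{-1}$ and $Z_n(t)=\Lambda^ne^{tV^0}$.

**Proposition 2.3.** Let $B_{X,A}$ be symmetric, and let $B_n(t)$ be the normalized right factor of $B_{X,A}Z_n(t)^{-1}$. Then

$$Q_{n-1}(t)=\Phi\left(\binom{X^{\rm up}A^ne^{t\Omega(A)}}{X^{\rm dn}},A\right)\tag{7}$$

solves (2), with $B_{n+1}\Lambda=L_n[Q]B_n$ and $\mathcal M[Q]\le-\log|\det A|$. If also

$$B_n\binom I0\to\binom I0\quad(n\to+\infty),\qquad B_n\binom0I\to\binom0I\quad(n\to-\infty),\tag{8}$$

then $\Psi_n[Q]=B_n$.

*Proof.* The pair in (7) is similar to $(Z_n\star(X,A),A)$. So $B_n$ is smooth in $t$, and $B_n|_{\lambda=0}=\mathcal T(\alpha_n,\beta_n,Q_{n-1})$. By construction $B_{n+1}\Lambda B_n^{-1}$ has no poles in $\mathbb D$. Lemma 2.2 gives the recursion and $\rho_n=\beta_n/\beta_{n+1}$. The mass bound follows from $|\det A|^{1/2}\le\beta_n\le1$.

Near the eigenvalues of $A$, the function $B_nZ_nB_{X,A}^{-1}$ is holomorphic and invertible. Hence
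$$\widetilde V_n=\partial_t(B_nZ_n)(B_nZ_n)^{-1}=\dot B_nB_n^{-1}+B_nV^0B_n^{-1}$$
has no pole in $\overline{\mathbb D}$ except at 0. Its residue there is $P=\begin{pmatrix}0&Q_{n-1}\\0&I\end{pmatrix}$, the same as that of $V_n[Q]$. Both matrices satisfy $V+V^\dagger=\lambda+\lambda^{-1}$ on the unit circle. Their difference is therefore a skew-Hermitian constant.

The constant term of $\widetilde V_n$ at 0 is $\dot B_nB_n^{-1}|_{\lambda=0}+[Y,P]$, where $Y=\partial_\lambda B_nB_n^{-1}|_{\lambda=0}$. The first summand is upper triangular with real scalar diagonal blocks. By (4), $Y^{21}=Q_n^\dagger$. So the blocks $11$, $21$, $22$ of $[Y,P]$ are $-Q_{n-1}Q_n^\dagger$, $-Q_n^\dagger$, $Q_n^\dagger Q_{n-1}$.

Thus $\widetilde V_n-V_n[Q]$ is also upper triangular with Hermitian diagonal blocks, and it must vanish. The zero-curvature equation follows, and with it (2). The last assertion follows from (3) and (8), since the products in (3) are contractions. ∎

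### 2.3 Fundamental solitons (FS), fundamental breathers (FB) and composite breathers (CB)

Choose distinct $\lambda_1,\dots,\lambda_N\in\mathbb D\setminus\{0\}$ with $\operatorname{Im}\lambda_j\ge0$. To each one attach matrices $x_j,y_j$ and a group $G_j$ as follows.

| Body | $\lambda_j$ | $x_j,\ y_j$ | $G_j$ |
|---|---|---|---|
| FS or FB | non-real | nonzero vectors in $\mathbb C^2$ | $\mathbb C^*$ |
| critical FS | real | $x_j\in\mathbb H^*$, $y_j=I$ | $\mathbb H^*$ |
| CB | non-real | invertible $2\times2$ matrices | $GL_2(\mathbb C)$ |

In the second row any $y_j\in\mathbb H^*$ may be allowed, since a similarity reduces it to $I$.

For $h\in G=\prod_jG_j$, form the *blocks*
$$z_{j,n}=\left(\binom{x_jh_j\lambda_j^n}{y_j},\ \lambda_jI\right).$$
To each block $(X,A)$ with non-real $\lambda_j$ adjoin its *mirror* $(\mathsf J\bar X,\bar A)$. Place all the $X$'s side by side and all the $A$'s on a diagonal. This gives an observable pair $z_n$ whose product is symmetric. Define the *profile*

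$$U[h]_{n-1}=\Phi(z_n).$$

By Proposition 2.3, $U(t)=U[e^{t\Omega}]$ solves (2), where $e^{t\Omega}=(e^{t\Omega(\lambda_j)}I)_j$. We call it an *$N$-body solution*. Body $j$ has velocity $v_j=-\operatorname{Re}\Omega(\lambda_j)/\log|\lambda_j|$.

As $n\to+\infty$ the $X$-part of $z_{j,n}$ tends to $\binom0{y_j}$. As $n\to-\infty$ it tends, after a similarity, to $\binom{x_j}0$. So (8) holds, and all profiles $U[h]$ are reflectionless with the same function $a$.

For one body of the first type, let $\mathsf x=(x,J\bar x)$, $\mathsf y=(y,J\bar y)$ and $\mu=\operatorname{diag}(\lambda_1,\bar\lambda_1)$. Then $S$ is scalar, and

$$U_{n-1}(t)=-\big(|\lambda_1|^{-1}-|\lambda_1|\big)\frac{\Theta}{1+|\Theta|^2},\qquad \Theta=\mathsf x\,\mu^ne^{t\Omega(\mu)}\,\mathsf y^{-1}.$$

The first column has a sech envelope and two carriers, with orthogonal polarizations $x$ and $J\bar x$. It is a FS if one entry of $y$ vanishes, and a FB otherwise.

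For a critical FS the same formula holds with $\mathsf x=x$ and $\mathsf y=I$. Then $\mathbf q$ has carrier $(\pm i)^n$, and the soliton has the greatest speed possible for its amplitude.

## 3. Perturbed "$N$-body" solutions and their long-time asymptotics

### 3.1 Approximation by one exact solution

The first result applies to every solution in $\ell^2$.

**Theorem 3.1.** Let $u$ solve (2) with $\mathcal M[u]\le m$. Let $\Sigma$ be its set of eigenvalues in $|\lambda|\le r_0<1$, and put
$$D=\mathcal M[u]+\sum_{\lambda\in\Sigma}\log|\lambda| .$$
Then $D\ge0$. The normalized right factors $B_n(t)$ of $\Psi_n(t)$ at $\Sigma$ are the Jost matrices of a reflectionless solution $Q$, and
$$\sup_{t\in\mathbb R}\|u(t)-Q(t)\|\le C(m,r_0)\sqrt D .$$

*Proof.* Put $r=(1+r_0)/2$.

*Step 1: the right factor.* By Lemma 2.1, $\Psi_n(t)Z_n(t)$ solves both Lax equations. So it equals its value at $n=t=0$, multiplied on the left by a function that is holomorphic and invertible for $\lambda\ne0$. Hence the $B_n(t)$ are as in Proposition 2.3 and define a solution $Q$.

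To check (8), note that the normalized BP products with a given determinant form a compact set. Along any sequence $n\to+\infty$ we may therefore pass to a subsequence on which $B_n$ and $\Psi_n$ converge. By (3) and (5), the limit of $\Psi_n$ has the form $\operatorname{diag}(I,F)$. The limit of $B_n$ is its normalized right factor, which by uniqueness has the form $\operatorname{diag}(I,\cdot)$. The case $n\to-\infty$ is the same.

*Step 2: the left factor.* Fix $t$. Write $\Psi_n=\widetilde B_nM_n$, where $\widetilde B_n$ is the normalized left factor at $\Sigma$. By the maximum principle, the block columns of $M_n$ are contractions. Also $\det M_n$ is independent of $n$, and $\det M_n(0)=e^{-D}$. Hence $D\ge0$, and the diagonal entries $\alpha_n,\beta_n$ of $M_n(0)$ lie in $[e^{-D/2},1]$.

Consider the identity
$$M_{n+1}\Lambda M_n^{-1}=\widetilde B_{n+1}^{-1}L_n\widetilde B_n .$$
The left side is holomorphic near $\Sigma$, and the right side is holomorphic in the rest of $\overline{\mathbb D}$. So this function is a BP product. By Lemma 2.2 it equals $L_n[\tilde u]$ for a potential with $1+|\tilde u_n|^2=(\beta_n/\beta_{n+1})^2$. Thus $\mathcal M[\tilde u]\le D$, and (5) applies to $M_n$.

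For a coordinate vector $\mathbf e$, the function $M_n\mathbf e$ has norm at most 1 in the Hardy space $H^2$. Therefore $\|M_n\mathbf e-\mathbf e\|_{H^2}^2\le2-2e^{-D/2}\le D$. Altogether,

$$\sup_n\max_{|\lambda|\le r}|M_n-I|\le C\sqrt D,\qquad\|(\operatorname{off}M_n)_n\|\le C\sqrt D.\tag{9}$$

*Step 3: comparison of the two factors.* Both $\|u\|$ and $\|Q\|$ are bounded in terms of $m$, so we may assume that $D$ is small. The set $\Sigma$ has at most $m/|\log r_0|$ points. Hence $|B_n^{-1}|\le|\det B_n|^{-1}\le C$ on $|\lambda|=r$. On that circle, $H_n=I+B_n(M_n-I)B_n^{-1}$ satisfies
$$|H_n-I|\le C\sqrt D,\qquad \operatorname{off}H_n\le C\big(\operatorname{off}M_n+\sqrt D\operatorname{off}B_n\big).$$
By (5) and (9), $\|(\operatorname{off}H_n)_n\|\le C\sqrt D$.

The function $R_n=\Psi_nB_n^{-1}$ is holomorphic and normalized. It is invertible for $|\lambda|\le r$, because $\det R_n=\det M_n$. On $|\lambda|=r$ we have $R_n=\widetilde B_nB_n^{-1}H_n$.

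Write $F^\flat(\lambda)=(F(1/\bar\lambda)^\dagger)^{-1}$. This operation is multiplicative and fixes BP products. Define
$$Y=R_n(0)^\dagger\times\begin{cases}R_n,&|\lambda|<r,\\ \widetilde B_nB_n^{-1},&r<|\lambda|<1/r,\\ R_n^\flat,&|\lambda|>1/r.\end{cases}$$
Then $Y$ is holomorphic off the two circles, $Y(\infty)=I$, and $Y(0)=R_n(0)^\dagger R_n(0)$.

Orient the circles so that the annulus is the minus side. Then $Y_+=Y_-H$, where $H=H_n$ on the inner circle and $H=H_n^\flat$ on the outer one. By Liouville's theorem,
$$Y(\lambda)=I+\frac1{2\pi i}\int\frac{Y_-(\zeta)(H(\zeta)-I)}{\zeta-\lambda}\,d\zeta .$$

The Cauchy projection is bounded on $L^2$ of the two circles, so $Y_-$ is given by a Neumann series. Consequently $Y(0)$ is a Lipschitz function of $H\in L^\infty$ near $I$. This function equals $I$ at $H=I$, and it commutes with conjugation by $\sigma$. Therefore
$$|Y(0)-I|\le C\sqrt D,\qquad |Y(0)-\sigma Y(0)\sigma|\le C\operatorname{off}H_n .$$

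Write $R_n(0)=\begin{pmatrix}e_1&e\\0&e_2\end{pmatrix}$. These bounds give $e_1,e_2=1+O(\sqrt D)$ and $|e|\le C\operatorname{off}H_n$. Finally, $\Psi_n(0)=R_n(0)B_n(0)$ gives
$$u_{n-1}=(e_1Q_{n-1}+e)/e_2 .$$
Thus $|u_{n-1}-Q_{n-1}|\le C(\sqrt D\,|Q_{n-1}|+\operatorname{off}H_n)$. Summing the squares over $n$ proves the theorem. ∎

**Theorem 3.2.** Given $m$ and $r_0<1$, there are $\varepsilon_0,C>0$ with the following property. Let $U$ be any reflectionless solution with mass at most $m$ and eigenvalues in $|\lambda|\le r_0$. Let $u$ be a solution with $\varepsilon=\|u(0)-U(0)\|\le\varepsilon_0$. Then there is a reflectionless solution $Q$, with as many eigenvalues as $U$, such that
$$\sup_{t\in\mathbb R}\|u(t)-Q(t)\|\le C\varepsilon .$$

*Proof.* Let $U$ have $k$ eigenvalues, and put $r=(1+r_0)/2$. Its function $a$ is a Blaschke product of degree $k\le m/|\log r_0|$, so it is bounded below on $|\lambda|=r$.

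By Lemma 2.1(b) and Rouché's theorem, every potential in a ball of fixed radius about $U(0)$ has exactly $k$ eigenvalues in $|\lambda|\le r$. For these eigenvalues, Jensen's formula gives
$$D=k\log r-\frac1{2\pi}\int_0^{2\pi}\log|a(re^{i\theta})|\,d\theta .$$
So $D$ has a bounded second derivative on that ball. It is nonnegative and vanishes at $U(0)$, so its first derivative also vanishes there. Hence $D\le C\varepsilon^2$. Apply Theorem 3.1 with $r$ in place of $r_0$. ∎

### 3.2 Orbital stability

From now on $U$ is a fixed $N$-body solution, and the positive constants $\varepsilon_0,C,c$ may depend on it.

**Theorem 3.3.** Let $u$ be a solution with $\varepsilon=\|u(0)-U(0)\|\le\varepsilon_0$. For each $t\in\mathbb R$ there is $h(t)\in G$ such that
$$\|u(t)-U[h(t)]\|\le C\varepsilon .$$
Moreover, $\|u(t)-U(t)\|\le C\varepsilon(1+|t|)$.

The proof uses *$\varepsilon$-deformations* of $U$. These are obtained by replacing each $(x_j,y_j,\lambda_jI)$ by matrices $(x_j',y_j',A_j')$ at distance at most $\varepsilon$, required to be quaternions when $\lambda_j$ is real. After adjoining mirrors, (7) gives a solution $Q$ with blocks
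$$\left(\binom{x_j'h'_{j,n}}{y_j'},A_j'\right),\qquad h'_{j,n}=(A_j')^ne^{t\Omega(A_j')}.$$
For a CB, the matrix $A_j'$ need not be diagonalizable.

**Lemma 3.4.** Let $Q$ be an $\varepsilon$-deformation with $\varepsilon$ small, and let $t\in\mathbb R$.

(a) Let $h\in G$ and $n_j\in\mathbb Z$ satisfy $|(h_j\lambda_j^{n_j})^{\pm1}|\le C_0$ and $|h'_{j,n_j}-h_j\lambda_j^{n_j}|\le\eta$ for all $j$. Then $\|Q(t)-U[h]\|\le C(\varepsilon+\eta)$, where $C$ also depends on $C_0$.

(b) There is $h\in G$ with $\|Q(t)-U[h]\|\le C\varepsilon$.

*Proof.* Call a pair *split* if it is a direct sum of a pair with $X^{\rm up}=0$ and a pair with $X^{\rm dn}=0$, either of which may be absent. For an observable split pair $S$ is block diagonal, so $\Phi=0$.

For each $j$ and $n$ we shall find blocks $z,z'$ similar to those of $U[h]$ and $Q(t)$, and split blocks $z_\circ,z'_\circ$, such that

$$|z-z_\circ|\le C\omega_{j,n},\qquad|z'_\circ-z_\circ|\le C\varepsilon,\qquad|(z'-z_\circ')-(z-z_\circ)|\le C\varepsilon\,\omega_{j,n}.\tag{10}$$

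Here $\omega_{j,n}=e^{-c|n-n_j^+|}+e^{-c|n-n_j^-|}$ for some integers $n_j^\pm$. The segment from $z_\circ$ to $z$ will lie in a fixed compact set of blocks $(X,\lambda_jI)$ with $X$ of full column rank.

The assembled pairs then lie in, or close to, a compact set of observable pairs, where $\Phi$ has bounded derivatives. For the assembled pairs,
$$\Phi(z)=\int_0^1d\Phi\big(z_\circ+s(z-z_\circ)\big)[z-z_\circ]\,ds,$$
and likewise for $z'$. This yields

$$|U[h]_{n-1}|\le C\sum_j\omega_{j,n},\qquad|Q_{n-1}(t)-U[h]_{n-1}|\le C\varepsilon\sum_j\omega_{j,n}.\tag{11}$$

So it suffices to establish (10) for one body at a time. We drop the index $j$.

(a) The masses are bounded, so we may assume that $\eta$ is small and rename $\varepsilon+\eta$ as $\varepsilon$. Take $n^\pm=n_j$, and choose the $X$-parts of $z'$ and $z'_\circ$ to be

$$\binom{x'h_n'}{y'},\ \binom0{y'}\quad\text{for }n\ge n^+;\qquad \binom{x'}{y'(h_n')^{-1}},\ \binom{x'}0\quad\text{for }n<n^-.\tag{12}$$

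Their $A$-part is $A'$. Define $z,z_\circ$ in the same way from $x,y,h\lambda^n$. Then (10) follows from $|(A')^k-\lambda^k|\le C\varepsilon e^{-ck}$ for $k\ge0$.

(b) For a FS or FB, critical or not, $h'_n$ lies in $G_j$ and is a multiple of a unitary matrix. Let $n_j$ be the least $n$ with $|h'_n|\le1$. Put $h=h'_{n_j}\lambda^{-n_j}$ and argue as in (a).

Now consider a CB. Write $A'=\lambda e^\Gamma$ with $|\Gamma|\le C\varepsilon$, and let $\tau=-\log|\lambda|$. When $n$ increases by one, each singular value $s_1(n)\ge s_2(n)$ of $h_n'$ is multiplied by a factor in $[e^{-2\tau},e^{-\tau/2}]$.

Let $n^+$ be the least $n$ with $s_1(n)\le1$, and $n^-$ the least $n$ with $s_2(n)\le1$. Put $\ell=n^+-n^-\ge0$. There are unitary $W_1,W_2$ with
$$P:=h'_{n^+}=W_1\operatorname{diag}(s_1,s_2)W_2^\dagger,\qquad e^{-2\tau}\le s_1\le1,\quad s_2\le e^{-\tau\ell/2}.$$

The key point is that $\Gamma$ commutes with $P$. This gives $(W_1^\dagger\Gamma W_1)_{21}s_1=s_2(W_2^\dagger\Gamma W_2)_{21}$. With $\gamma=(W_1^\dagger\Gamma W_1)_{11}$ it follows that $|(\Gamma-\gamma)P|\le C\varepsilon s_2$. For $|k|\le\ell$ we then have
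$$|e^{k(\Gamma-\gamma)}P-P|\le C\varepsilon\,\ell e^{C\varepsilon\ell}s_2\le C\varepsilon e^{-c\ell}.$$

Hence, for $n^-\le n\le n^+$,
$$\begin{pmatrix}f_n&b_n\\c_n&d_n\end{pmatrix}:=W_1^\dagger h_n'W_2=(\lambda e^\gamma)^{n-n^+}\big[\operatorname{diag}(s_1,s_2)+O(\varepsilon e^{-c\ell})\big].$$
Let $\delta_n$ be the determinant of this matrix divided by $f_n$. Then $|\delta_n|$ is comparable to $s_2(n)$, so $|\delta_{n^-}|$ is comparable to 1. Also
$$\delta_n=\delta_{n^-}(\lambda e^{\operatorname{tr}\Gamma-\gamma})^{n-n^-}(1+O(\varepsilon)).$$

Define $h\in GL_2(\mathbb C)$ by
$$h\lambda^n=W_1\operatorname{diag}(\hat f_n,\hat\delta_n)W_2^\dagger,\qquad\hat f_n=s_1\lambda^{n-n^+},\quad\hat\delta_n=\delta_{n^-}\lambda^{n-n^-}.$$
For $n^-\le n\le n^+$, apply the similarity $T=W_2\begin{pmatrix}1/f_n&-b_n/f_n\\0&1\end{pmatrix}$ to the block of $Q$, and its analogue to the block of $U[h]$. The $X$-parts become $\operatorname{diag}(x'W_1,y'W_2)\,\Xi'$ and $\operatorname{diag}(xW_1,yW_2)\,\Xi$, where
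$$\Xi'=\begin{pmatrix}1&0\\c_n/f_n&\delta_n\\1/f_n&-b_n/f_n\\0&1\end{pmatrix},\qquad\Xi=\begin{pmatrix}1&0\\0&\hat\delta_n\\1/\hat f_n&0\\0&1\end{pmatrix}.$$
Let $\Xi_\circ$ be obtained by setting the two middle rows to zero. The estimates above give $|\Xi-\Xi_\circ|\le C\omega_n$ and $|\Xi'-\Xi|\le C\varepsilon\omega_n$.

The new $A$-part $T^{-1}A'T$ consists of rows 1 and 4 of $\operatorname{diag}(W_1^\dagger A'W_1,W_2^\dagger A'W_2)\,\Xi'$. Replacing $\Xi'$ by $\Xi_\circ$ makes it diagonal. This changes it by $O(\varepsilon\omega_n)$, because $A'=\lambda+O(\varepsilon)$. So replacing $\Xi$ and $\Xi'$ by $\Xi_\circ$ throughout defines split blocks that satisfy (10).

At $n=n^+$ the matrices $h'_n$ and $h\lambda^n$ are bounded and differ by $O(\varepsilon)$. At $n=n^-$ the same is true of their inverses. Indeed, up to $W_1$ and $W_2$, these inverses are the lower halves of $\Xi',\Xi$ times the inverses of the upper halves, and the upper halves have determinant $\delta_{n^-}$. Outside $[n^-,n^+]$ we can therefore use (12). ∎

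*Proof of Theorem 3.3.* We first show that the solution $Q$ of Theorem 3.2 is a $C\varepsilon$-deformation. Let $F$ and $F_0$ be the Jost matrices of $u(0)$ and $U(0)$ at $n=0$. By Lemma 2.1(b), $F-F_0=O(\varepsilon)$ on compact subsets of $\mathbb D$.

Put $X_j=\binom{x_j}{y_j}$, and let the columns of $X_j^\perp$ be a basis of the orthogonal complement of its range. We solve
$$F\star(X_j+X_j^\perp\xi,\ \lambda_jI+\nu)=0$$
for small matrices $\xi,\nu$. At $F=F_0$ the linearization is $(\xi,\nu)\mapsto F_0(\lambda_j)X_j^\perp\xi+F_0'(\lambda_j)X_j\nu$.

This map is invertible. Indeed, if $X_j$ has $k$ columns, then $\det F_0$ vanishes at $\lambda_j$ to order exactly $k$. The coefficient of $(\lambda-\lambda_j)^k$ is a nonzero multiple of $\det\big(F_0(\lambda_j)X_j^\perp,\ F_0'(\lambda_j)X_j\big)$.

The implicit function theorem gives a unique small solution, of size $O(\varepsilon)$. By symmetry and uniqueness it is quaternionic when $\lambda_j$ is real. When $\lambda_j$ is not real, $F$ also annihilates its mirror. By (F2) and the count of eigenvalues in Theorem 3.2, the assembled pair gives the whole right factor of $F$. So $Q$ is a $C\varepsilon$-deformation.

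The first estimate now follows from Theorem 3.2 and Lemma 3.4(b). The second is trivial unless $\varepsilon(1+|t|)$ is small. In that case use Lemma 3.4(a) with $h=e^{t\Omega}$, $n_j=\lfloor v_jt\rfloor$ and $\eta=C\varepsilon(1+|t|)$. ∎

### 3.3 Instability of composite breathers and critical solitons

Every modulation allowed by Theorem 3.3 does occur.

**Theorem 3.5.** For each $g\in G$ and all large $T$ there is a reflectionless solution $Q$ with
$$\|Q(0)-U(0)\|\le C_g/T,\qquad\|Q(T)-U[ge^{T\Omega}]\|\le C_g/T .$$

*Proof.* The numbers $\kappa_j=v_j+\lambda_j+\lambda_j^{-1}$ are nonzero. If $\lambda_j$ is not real, then $\operatorname{Im}\kappa_j\ne0$. If $\lambda_j=\pm e^{-\tau}$, then $\kappa_j=\pm2(\cosh\tau-\tau^{-1}\sinh\tau)$.

The exponential map of each $G_j$ is onto, so we can write $g_j=e^{\kappa_j\Gamma_j}$, with $\Gamma_j\in\mathbb H$ in the critical case. Keep $x_j,y_j$ and take $A_j'=\lambda_je^{\Gamma_j/T}$. Then
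$$\Omega(A_j')=\Omega(\lambda_j)+(\lambda_j+\lambda_j^{-1})\Gamma_j/T+O(T^{-2}).$$
At $t=T$ and $n_j=\lfloor v_jT\rfloor$ this gives
$$h'_{j,n_j}=\lambda_j^{n_j}e^{T\Omega(\lambda_j)}\exp\big(\kappa_j\Gamma_j+O(1/T)\big),$$
where the scalar factor has modulus in $[1,|\lambda_j|^{-1}]$. Apply Lemma 3.4(a) at $t=T$, and again at $t=0$ with $n_j=0$. ∎

Let $G_0=(\mathbb C^*)^N\subset G$ be the group of positions and phases. Here $\zeta\in\mathbb C^*$ acts as $\zeta I$ on a CB and as $\operatorname{diag}(\zeta,\bar\zeta)$ on a critical FS. Call $U$ *stable up to positions and phases* if
$$\sup_t\inf_{h\in G_0}\|u(t)-U[h]\|\to0\quad\text{as }u(0)\to U(0)\text{ in }\ell^2 .$$

**Corollary 3.6.** An $N$-body solution is stable up to positions and phases if and only if it contains no CB and no critical FS.

*Proof.* If it contains neither, then $G=G_0$ and Theorem 3.3 applies.

Otherwise, choose $g\in G$ with $g_j\notin\mathbb C^*$ for such a body $j$, and suppose that $U$ is stable. By Theorem 3.5 there are $h^T\in G_0$ with $\|U[ge^{T\Omega}]-U[h^T]\|\to0$ as $T\to\infty$.

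Let $n=\lfloor v_jT\rfloor$. Along a subsequence, $\lambda_j^ne^{T\Omega(\lambda_j)}\to\theta\ne0$. By Montel's theorem and Lemma 2.1(b), we may assume that the Jost matrices of both profiles at site $n$ converge to the same function $\Psi$. Since $\det\Psi=a$ has a double zero at $\lambda_j$, the kernel of $\Psi(\lambda_j)$ has dimension at most two.

This kernel contains the range of $\binom{x_jg_j\theta}{y_j}$. It also contains every limit of the two-dimensional ranges of $\binom{x_jh_j^T\lambda_j^n}{y_j}$. Hence $h_j^T\lambda_j^n\to g_j\theta$. As $\mathbb C^*$ is closed in $G_j$, this forces $g_j\in\mathbb C^*$, a contradiction. ∎

By the second estimate of Theorem 3.3, these instabilities need a time of order $1/\varepsilon$ to develop. Theorem 3.5 shows that this time is attained. For a single body the results read as follows.

**FB and noncritical FS.** These are stable up to position and phase. For a FS all profiles $U[h]$ have the same polarization. The orthogonal component of the perturbed field therefore has norm $O(\varepsilon)$ for all time.

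**Critical FS.** The envelope is stable, but the polarization is not. The choice $g=J$ replaces $\mathbf w$ by $J\bar{\mathbf w}$. So an arbitrarily small perturbation can move the soliton into the orthogonal polarization.

**CB.** The family of all CBs with a given eigenvalue is stable, but an individual CB can break apart. Take $A'=\operatorname{diag}(\lambda_1,\lambda')$, where $\lambda'$ is close to $\lambda_1$ and has a different velocity. This deformation starts within $O(|\lambda'-\lambda_1|)$ of the CB. It is a two-body solution, and by Theorem 3.7 below it separates into two fundamental waves.

### 3.4 Long-time asymptotics of perturbed collisions

Assume now that the $v_j$ are distinct. We define two $2\times2$ BP products through (F2), with mirrors formed using $J$, and normalized to be positive at 0:

* $b_j^\pm$ is built from the blocks $(x_l,\lambda_lI)$ with $\pm(v_l-v_j)>0$;
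* $c_j^\pm$ is built from the blocks $(y_l,\lambda_lI)$ with $\pm(v_l-v_j)<0$.

Let $U_j^\pm[\cdot]$ be the one-body profiles with eigenvalue $\lambda_j$ and data

$$x_j^\pm=b_j^\pm(\lambda_j)x_j,\qquad y_j^\pm=c_j^\pm(\lambda_j)y_j.\tag{13}$$

These data depend only on the unperturbed solution.

**Theorem 3.7.** With $u$ and $h(t)$ as constructed in Theorem 3.3, and for $\pm t\ge0$,
$$\Big\|u(t)-\sum_{j=1}^NU_j^\pm[h_j(t)]\Big\|\le C\big(\varepsilon+e^{-c|t|}\big).$$
If $\varepsilon=0$, then $h(t)=e^{t\Omega}$.

*Proof.* It suffices to consider large $|t|$. The singular values of $h'_{j,n}$ are $|\lambda_j|^{n-v_jt}e^{O(\varepsilon(|n|+|t|))}$. So the centres in Lemma 3.4 satisfy $n_j^\pm=v_jt+O(1+\varepsilon|t|)$.

Choose $\delta>0$ so that the windows $|n-v_jt|\le\delta|t|$ are disjoint. For small $\varepsilon$, the centres of body $j$ lie in the middle half of its window. In that window, replace every block $l\ne j$ by its split block from (12). By (10), this changes $\Phi$ by at most $C\sum_{l\ne j}\omega_{l,n}$.

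The normalized product of the resulting pair is $B'\operatorname{diag}(b_j^\pm,c_j^\pm)$, where $B'$ is the Jost matrix of $U_j^\pm[h_j]$ at site $n$. Indeed, this product is normalized, annihilates every block, and has the right determinant. Since $b_j^\pm(0)$ and $c_j^\pm(0)$ are positive scalars, the new value of $\Phi$ is exactly $U_j^\pm[h_j]_{n-1}$.

This identity holds for every $n$. As in (11), it gives $|U_j^\pm[h_j]_{n-1}|\le C\omega_{j,n}$. Outside its own window, $\omega_{j,\cdot}$ has $\ell^2$ norm $O(e^{-c|t|})$. Hence $\|U[h]-\sum_jU_j^\pm[h_j]\|\le Ce^{-c|t|}$, and Theorem 3.3 completes the proof. ∎

For $N=2$ the factors in (13) are elementary. Put $\mathsf b_\mu(\lambda)=|\mu|(1-\lambda/\mu)/(1-\bar\mu\lambda)$.

* A CB with eigenvalue $\mu$ contributes the scalar $\mathsf b_\mu\mathsf b_{\bar\mu}$, and a critical FS contributes the scalar $\mathsf b_\mu$. These bodies only shift the position and phase of their partner.
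* Any other FS or FB contributes $\mathsf b_\mu\Pi+\mathsf b_{\bar\mu}(I-\Pi)$, where $\Pi$ is the orthogonal projection onto $x_l$ or $y_l$. If both entries of $y_l$ are nonzero, the factor acting on $y_j$ is not diagonal, and it turns a noncritical FS into a FB.

These are the interaction laws of [5, 11]. Theorem 3.7 shows that they hold up to $O(\varepsilon)$ throughout an $\ell^2$ neighbourhood of each exact solution.

## 4. Conclusions

We have classified the $N$-body solutions of the focusing IDM system by their stability. The classification depends only on the multiplicities of the zeros of $a$. A simple zero, whether it carries a FS or a FB, allows only the position and phase to drift. A double zero, which is a CB or a critical FS, also allows the internal parameters to drift, on the time scale $1/\varepsilon$.

We have not studied the decay of the radiation, and we do not claim asymptotic stability. The proofs use the quaternionic form of the two-component system, so systems with three or more components are not covered.

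## Appendix. Correspondence with Hirota's parameters

Take the $\lambda_j$ non-real, and set $e^{p_j}=i/\lambda_j$ and $\mathcal E_j=\lambda_j^{-n}e^{-t\Omega(\lambda_j)}$. The exponentials of [11] are $E_j=i^ne^{2it}\mathcal E_j$ and $\widetilde E_j=i^ne^{2it}\bar{\mathcal E}_j$. Hirota's expansion with seed $\sum_j(\mathbf a_jE_j+\mathbf b_j\widetilde E_j)$ gives $u_n$ as a power series in the $\mathcal E_j$ and $\bar{\mathcal E}_j$. The coefficient of $\bar{\mathcal E}_j$ is $(\mathbf b_j,J\bar{\mathbf a}_j)$. It has rank one when $\mathbf a_j\perp\mathbf b_j$ (FS or FB), and rank two otherwise (CB).

A similarity moves the exponentials in (7) to the lower half of $X$. This shows that our solution is also such a power series. Its coefficient of $\bar{\mathcal E}_j$ is a fixed nonzero multiple of $\hat x_jy_j^\dagger$. Here the $\hat x_j$ are the blocks of $\hat X=X^{\rm up}S_{\rm up}^{-1}$, and $S_{\rm up}$ is the matrix $S$ of the pair $(X^{\rm up},A)$.

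Every $\hat X$ made of full-rank blocks and their mirrors arises in this way. To see this, put $\Delta=|\det A|$ and
$$P=\Delta^{-1}\sum_{k\ge1}A^k\hat X^\dagger\hat X(A^\dagger)^k>0,\qquad\text{so that}\qquad A^{-1}P(A^\dagger)^{-1}=P+\Delta^{-1}\hat X^\dagger\hat X .$$
Taking determinants shows that the positive quaternion $\Delta+\hat XP^{-1}\hat X^\dagger$ equals $I$. Woodbury's formula then gives $P^{-1}-A^\dagger P^{-1}A=P^{-1}\hat X^\dagger\hat XP^{-1}$. So $X^{\rm up}=\hat XP^{-1}$ has $S_{\rm up}=P^{-1}$, as required.

For generic $\lambda_j$ we have $\Omega(\mu_1\cdots\mu_k)\ne\sum_i\Omega(\mu_i)$ whenever $k\ge2$ and the $\mu_i$ are taken from the $\lambda_j$ and $\bar\lambda_j$. Equation (2) then determines the power series recursively from its linear part. The two solutions therefore agree for generic eigenvalues. By continuity they agree for all eigenvalues, including the limit in which a FS or FB becomes critical.
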